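\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tG}{\widetilde G}
\newcommand{\sK}{\mathsf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ov}{\overline}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

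\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minus space of arbitrary level]{Newforms of half-integral weight:
the Hecke algebra isomorphism and the minus space at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, half-integral weight forms, Weil representation, newforms}

\begin{abstract}
Over any $p$-adic field, dyadic fields included, we embed the Hecke algebra of
$\PGL_2$ of level $\pp^n$ canonically in an explicit Hecke algebra of the double
cover of $\SL_2$. The image has as a complement a single matrix algebra, possibly
zero, which comes from the odd Weil representation. For every level $N$ and every
character $\chi$ modulo $N$ we deduce that an explicit space of vector-valued
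forms of weight $k+1/2$ is Hecke isomorphic to $S_{2k}(\Gamma_0(N),\chi^2)$. The
newforms correspond to a common $-1$ eigenspace, which has strong multiplicity one
and satisfies a condition on Fourier coefficients. The theorems of Baruch and
Purkait at level $8M$ are the case $N=4M$ with $M$ odd and square-free.
\end{abstract}
\maketitle

\section{Introduction}

At a few levels the Shimura correspondence matches a whole space of half-integral
weight with a whole space of integral weight. Let $M$ be odd and square-free. By
comparing traces, Kohnen \cite{Kohnen}, Niwa \cite{Niwa} and Ueda \cite{Ueda}
obtained Hecke isomorphisms onto $S_{2k}(\Gamma_0(N))$ for $N=M$, $2M$ and $4M$.
The local counterpart for square-free $N$ is an isomorphism with an Iwahori Hecke
algebra; see Loke--Savin \cite{L-S}, Gan--Savin \cite{G-S2} and Takeda--Wood
\cite{T-W}. Baruch and Purkait \cite{B-P8} went one step beyond the Iwahori level.
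Using generators and relations, they showed that a Hecke algebra of level $8$ of
the double cover of $\SL_2(\Q_2)$ is isomorphic to the Hecke algebra of level $4$
of $\PGL_2(\Q_2)$. With Ueda's theorem they deduced that a common $-1$ eigenspace
in $S_{k+1/2}(\Gamma_0(8M))$, the minus space, is Hecke isomorphic to
$S^{\rm new}_{2k}(\Gamma_0(4M))$.

For higher prime powers, Manickam, Meher and Ramakrishnan \cite{M-M-R} consider
level $16M$, and Ueda \cite{Ueda2} treats Kohnen spaces of odd level by means of
twisting operators. In odd residual characteristic Ishimoto \cite{Ish1,Ish2}
computes conductors and spaces of local newforms. Baruch, Karameris and Purkait
\cite{B-K-P} describe, for odd $p$, the part of the Hecke algebra of level $p^n$
supported on a maximal compact subgroup, with the aim of characterizing newforms by
eigenspaces. In another direction, Skoruppa and Zagier \cite{S-Z} identify Jacobi
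forms of index $N$ on $\SL_2(\Z)$ with a subspace of level $N$, which contains the
newforms of one root number and some of the oldforms. Lifts of Jacobi forms with
level and character are constructed in \cite{M-R}.

We extend both theorems of \cite{B-P8} to all levels. Shimura's spaces are too
small for this purpose. By Flicker's criterion \cite{Flicker,W81}, the newform
$\Delta\otimes\kro{-4}{\cdot}$ of level $16$ does not come from any
$S_{13/2}(\Gamma_0(N'),\chi)$, and there is a matching local obstruction
(Remark~\ref{rem:sharp}). We therefore use the tensor product of a character
$\chi$ of conductor $\pp^r$ with a finite Weil representation of index
$\pp^{n-r}$. Let $\tH$ be its Hecke algebra, and let $\cH$ be the Hecke algebra of
$\PGL_2$ of level $\pp^n$ and character $\chi(a/d)$; for quadratic $\chi$ this is
the ordinary Hecke algebra of level $\pp^n$. In Theorem~\ref{thm:local} we prove
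that
\[
\tH\cong\cH\times\Mat_\nu(\C),\qquad \nu=\max(0,n-2r+1),
\]
for every $p$-adic field and all $n\ge r\ge1$. The isomorphism of \cite{B-P8} is
the case of $\Q_2$ with $n=r=2$.

Globally we obtain, for every $N$, a space $\bS_{k+1/2}(N,\chi)$, a common $-1$
eigenspace $\bS^-_{k+1/2}(N,\chi)$ in it, and Hecke isomorphisms
\[
\bS_{k+1/2}(N,\chi)\cong S_{2k}(\Gamma_0(N),\chi^2),\qquad
\bS^-_{k+1/2}(N,\chi)\cong S^{\rm new}_{2k}(\Gamma_0(N),\chi^2)
\]
(Theorems~\ref{thm:full} and \ref{thm:minus}). They respect the whole local Hecke
algebra at each prime whose square divides $N$. In an infinite family of cases,
beginning with level $8M$, the space $\bS_{k+1/2}(N,\chi)$ is one of Shimura's
spaces of level $2N$ (Corollary~\ref{cor:scalar}).

The method is to show that the vectors of level $\pp^n$ in the Weil representation
of $\widetilde{\SL}_2\times\PGL_2$ form a compactly induced representation.
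Describing fixed vectors of the Weil representation by lattices is an idea of Howe
and Waldspurger for odd $p$ (see \cite{MVW}). We also use the rank one case of an
identity for matrix coefficients which comes from Gan--Ichino \cite{G-I}, and from
which Mesland and \c{S}eng\"un \cite{M-S} obtain a Morita equivalence of
$C^*$-algebras. Waldspurger's multiplicity formula takes the place of the trace
formula.

\section{Preliminaries and Notation}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\oo$, maximal
ideal $\pp=\varpi\oo$ and residue field of order $q$. Let $\psi$ be an additive
character trivial on $\oo$ but not on $\pp^{-1}$, and give $\oo$ volume $1$. We
write $S(X)$ for the locally constant compactly supported functions on $X$, and
$\ind$ for compact induction.

Let $G=\SL_2(F)$, let $\tG$ be its metaplectic double cover, and let $\ov J$ denote
the inverse image in $\tG$ of a subgroup $J$. Let $K=\SL_2(\oo)$ and let
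$K_0(\pp^j)$ be the subgroup with lower left entry in $\pp^j$. In $G$ put
\[
x(b)=\sm1b01,\qquad y(c)=\sm10c1,\qquad \delta(a)=\sm a00{a^{-1}},
\]
and use the same letters for the standard lifts to $\tG$. Let $H=\PGL_2(F)$, and
let $\sK_j$ be the image of the matrices in $\GL_2(\oo)$ with lower left entry in
$\pp^j$. In $H$ put
\[
\mathsf x(b)=\sm1b01,\qquad \mathsf y(c)=\sm10c1,\qquad
\mathsf d(a)=\sm a001,\qquad \mathsf w_j=\sm01{\varpi^j}0.
\]

Fix $\mu\in\oo$, $\mu\ne0$. Let $W=F^2$ be the space of row vectors, with
$[w,w']=w_1w_2'-w_2w_1'$. The Heisenberg operators on $S(F)$ are
\[
\lambda(w)\phi(t)=\psi\big(\mu(2tw_2+w_1w_2)\big)\phi(t+w_1),\qquad
\lambda(w)\lambda(w')=\psi(\mu[w,w'])\lambda(w+w').
\]
The Weil representation $\omega$ of $\tG$ on $S(F)$ satisfies
$\omega(g)^{-1}\lambda(w)\omega(g)=\lambda(wg)$ and
\[
\omega(x(b))\phi(t)=\psi(\mu bt^2)\phi(t),\qquad
\omega(\delta(a))\phi(t)=\gamma(a)|a|^{1/2}\phi(at),
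\]
where $\gamma(a)$ is a Weil index. Its even and odd parts $\omega^+$ and
$\omega^-$ are irreducible and inequivalent, and $\omega^-$ is supercuspidal.

If $\Lambda\subset W$ is a lattice with $\mu[\Lambda,\Lambda]\subset\oo$, then
$\lambda$ is a representation of $\Lambda$. Let $\omega^\Lambda$ be its space of
fixed vectors. For $\Lambda_0=\oo^2$ the space $\Omega=\omega^{\Lambda_0}$ is stable
under $\ov K$. It has the orthonormal basis
\[
\phi_\beta=\mathbf 1_{\beta/2\mu+\oo},\qquad \beta\in\oo/2\mu\oo .
\]

Let $V$ be the space of binary quadratic forms $[A,B,C]=AX^2+BXY+CY^2$. We use the
coordinates $v=[\mu v_1,2\mu v_2,-v_3]$ and the quadratic form
\[
Q(v)=(B^2-4AC)/4\mu=\mu v_2^2+v_1v_3 .
\]
The rule $(vh)(X,Y)=\det(h)^{-1}v(aX+bY,cX+dY)$, for $h=\sm abcd$, identifies $H$
with $\mathrm{SO}(V)$. Let $\cS=S(V)$ be the Weil representation of $\tG\times H$.
Thus $x(b)$ multiplies by $\psi(bQ)$, we have $h\varphi(v)=\varphi(vh)$, and both
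groups preserve the $L^2$ product. The partial Fourier transform
\[
\Phi(w)(t)=\int_F\varphi(w_1,t,s)\psi(sw_2)\,ds
\]
identifies $\cS$ isometrically with the mixed model $S(W)\otimes S(F)$, where
\begin{equation}\label{eq:mixed}
\begin{gathered}
g\Phi(w)=\omega(g)\Phi(wg),\qquad
\mathsf x(b)\Phi(w)=\lambda(bw)\Phi(w),\qquad
\mathsf d(a)\Phi(w)=|a|\Phi(aw),\\
\mathsf w_j\Phi(w)(t)=|\mu\varpi^{-j}|\int_W
\psi(\mu\varpi^{-j}[w',w])\,\Phi(w')(-t)\,dw'.
\end{gathered}
\end{equation}
The first formula is standard and the others follow by a change of variables.

We shall use the following known results.

\smallskip
\noindent{\bf (A)} (Casselman \cite{Cas}.) Let $\pi$ be an infinite-dimensional
irreducible representation of $\GL_2(F)$ of conductor $\pp^{a(\pi)}$. Its vectors
of level $\pp^n$ form a space of dimension $\max(0,n-a(\pi)+1)$. The twist of the
Steinberg representation $\St$ by a character of conductor $\pp^r$ has
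$a(\pi)=\max(1,2r)$.

\smallskip
\noindent{\bf (B)} (Waldspurger \cite{W80,W91}; see also \cite{G-S1,G-T}.) For an
irreducible genuine $\sigma$, write the maximal $\sigma$-isotypic quotient of $\cS$
as $\sigma\otimes\Theta(\sigma)$. Then $\Theta(\sigma)$ has finite length, and is
zero or has a unique irreducible quotient. Each irreducible representation $\pi$
of $H$ is this quotient for exactly one $\sigma$, denoted $\sigma^+(\pi)$. The
$\sigma$ with $\Theta(\sigma)=0$ come from the quaternion algebra, and are written
$\sigma^-(\pi)$ with $\pi$ in the discrete series.

Let $\widetilde I(\xi)$ be the principal series of $\tG$ induced from $\gamma\xi$.
If $\pi=\pi(\xi,\xi^{-1})$ is an irreducible principal series, then
$\sigma^+(\pi)=\widetilde I(\xi)$. If $\pi=\St\otimes\xi$ with $\xi^2=1$, one of
$\sigma^\pm(\pi)$ is the special subrepresentation of
$\widetilde I(\xi|\cdot|^{1/2})$ and the other is an odd Weil representation. The
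special one is $\sigma^-(\pi)$ exactly when $\xi=1$. The quotient of
$\widetilde I(\xi|\cdot|^{1/2})$ by the special representation is
$\sigma^+(\xi\circ\det)$.

\smallskip
\noindent{\bf (C)} (The Iwahori case \cite{G-S2,T-W}; see also \cite{L-S,B-P4}.)
Let $\mu$ be a unit and $I=K_0(\pp)$. The Hecke algebra of $\Omega|_{\ov I}$ is
generated by an involution $\mathcal W$ and an element $\mathcal Q$ with
$(\mathcal Q-q)(\mathcal Q+1)=0$. The $q$-eigenspace of $\mathcal Q$ in
$\Hom_{\ov I}(\Omega,\sigma)$ is $\Hom_{\ov K}(\Omega,\sigma)$. An irreducible
$\sigma$ contains $\Omega|_{\ov I}$ exactly when it is a subquotient of some
$\widetilde I(\xi)$ with $\xi$ unramified. The multiplicities of $\Omega$ for
$\ov K$ and $\ov I$ are then $1$ and $2$ if $\sigma=\widetilde I(\xi)$, and $0$ and
$1$ if $\sigma$ is special.

\smallskip
\noindent{\bf (D)} (Waldspurger \cite{W91}.) Let $\psi$ be the character of $\A/\Q$
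with $\psi_\infty(x)=e^{2\pi ix}$, and let $\mu\in\Z$, $\mu\neq0$. The space of
genuine cusp forms orthogonal to the unary theta series is the direct sum of the
$\bigotimes_v\sigma^{\epsilon_v}(\pi_v)$, where $\pi$ runs over the cuspidal
representations of $\PGL_2(\A)$ and $\prod_v\epsilon_v=\epsilon(1/2,\pi)$. For
$k\ge1$, the representation of lowest weight $k+1/2$ is
$\sigma^{\sgn\mu}(\pi_\infty)$ with $\pi_\infty$ the discrete series of weight $2k$.

\section{Hecke Algebra of $\widetilde{\SL}_2(F)$ modulo $\ov{K_0(\pp^r)}$}
\label{sec:local}

Fix a character $\chi$ of $\oo^\times$ of conductor $\pp^r$ with $r\ge1$, an
integer $n\ge r$, and $\mu$ with $\ord\mu=n-r$. We extend $\chi$ by zero to $F$.
Since $\chi$ is primitive,
\begin{equation}\label{eq:prim}
\int_{s+\mathfrak a}\chi(t)\,dt=0\qquad
\text{for all $s\in F$ and all fractional ideals $\mathfrak a\supset\pp^{r-1}$.}
\end{equation}

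Put $J=K_0(\pp^r)$ and let $\tau=\chi(d)\otimes\Omega$, a genuine representation of
$\ov J$; here $d$ is the lower right entry. Its Hecke algebra is
\[
\tH=\End_{\tG}\big(\ind_{\ov J}^{\tG}\tau\big).
\]
It acts on the right on $\sigma[\tau]:=\Hom_{\ov J}(\tau,\sigma)$ for every smooth
$\sigma$.

For $j\ge r$, the formula $\chi^\natural\sm abcd=\chi(a/d)$ defines a character of
$\sK_j$. Let $e_j\in C_c^\infty(H)$ be its idempotent, and put $\Pi_j=e_j\Pi$ for a
smooth representation $\Pi$ of $H$. Give $\sK_n$ volume $1$ and put
\[
\cH=e_nC_c^\infty(H)e_n .
\]
If $\dot\chi$ is a character of $F^\times$ extending $\chi$, then $\pi_n$ is the
space of vectors of level $\pp^n$ in $\pi\otimes\dot\chi^{-1}$. Hence by (A)
\[
\dim\St_n=\nu:=\max(0,n-2r+1).
\]
If $\chi$ is quadratic we may take $\dot\chi$ quadratic. Multiplication by
$\dot\chi\circ\det$ then identifies $\cH$ with the algebra
$C_c^\infty(H/\!/\sK_n)$ of bi-invariant functions. There is a quadratic $\chi$
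with $r=1$ if $p$ is odd, and with $r=2$ if $p=2$. So every level above the Iwahori
level is covered.

\subsection{The Weil representation as an induced representation}

Let $\eta_0\in S(W)$ be the positive multiple of $\mathbf 1_{\pp^r}(w_1)\chi(w_2)$
of norm $1$. The group $G$ acts on $S(W)$ by $g\eta(w)=\eta(wg)$, and $J$ acts on
$\eta_0$ by $\chi(d)$. Thus $\eta_0\otimes\Omega\subset\cS$ is a copy of $\tau$,
with orthonormal basis $\Phi_\beta=\eta_0\otimes\phi_\beta$.

\begin{lem}\label{lem:orth}
If $g\in G$ and $g\notin J$, then $\langle g\eta_0,\eta_0\rangle=0$.
\end{lem}
\begin{proof}
The support of $\eta_0$ is the orbit $(0,1)J$. If it meets the support of
$g\eta_0$, then $g\in Jx(b)J$ for some $b\notin\oo$. Now
$\langle x(b)\eta_0,\eta_0\rangle$ is a multiple of
\[
\int_F\ov{\chi(w_2)}\int_{\pp^r}\chi(w_2+bw_1)\,dw_1\,dw_2,
\]
which vanishes by \eqref{eq:prim}.
\end{proof}

We say that a lattice $\Lambda\subset W$ has \emph{level} $j$ if
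$\mu[\Lambda,\Lambda]=\pp^{j-r}$. Let $E_\Lambda$ be the space of functions $\eta$
on $W$ which are supported on $\Lambda$, are invariant under $\pp^r\Lambda$, and
satisfy $\eta(aw)=\chi(a)\eta(w)$ for $a\in\oo^\times$. They vanish on
$\pp\Lambda$ because $\chi$ is primitive. So $E_\Lambda$ has a basis of functions
supported on the sets $\oo^\times w+\pp^r\Lambda$ with
$w\in\Lambda\smallsetminus\pp\Lambda$.

\begin{prop}\label{prop:lattice}
For every $j\ge r$ we have
$\cS_j=\sum_\Lambda E_\Lambda\otimes\omega^\Lambda$, where $\Lambda$ runs over the
lattices of level $j$.
\end{prop}
\begin{proof}
Denote the sum by $P_j=P_j(\chi)$. We use \eqref{eq:mixed} throughout.

\emph{Step 1: $P_j\subset\cS_j$.} The group $\mathsf d(\oo^\times)$ acts on $P_j$
by $\chi$, and $\mathsf x(\oo)$ acts trivially. If $\Lambda$ has level $j$, its dual
for the pairing $\psi(\mu\varpi^{-j}[\cdot,\cdot])$ is $\pp^r\Lambda$. Also
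$\omega^\Lambda$ is stable under $t\mapsto-t$. Hence
\begin{equation}\label{eq:AL}
\mathsf w_jP_j(\chi)=P_j(\ov\chi).
\end{equation}
So $P_j$ is also fixed by
$\mathsf w_j\mathsf x(\oo)\mathsf w_j=\mathsf y(\pp^j)$. These three groups
generate $\sK_j$.

\emph{Step 2: the operator $U=\int_\oo\mathsf x(b)\mathsf d(\varpi)\,db$ maps
$P_{j+1}$ into $P_j$.} Let $\Lambda$ have level $j+1$, and let
$\Phi=\mathbf 1_{u+\pp^r\Lambda}\otimes\phi$ with
$u\in\Lambda\smallsetminus\pp\Lambda$ and $\phi\in\omega^\Lambda$. The lattice
$\Lambda'=\Lambda+\oo\varpi^{-1}u$ has level $j$. The function $U\Phi$ is
supported on $X=\varpi^{-1}u+\pp^{r-1}\Lambda$, which is a union of cosets of
$\pp^r\Lambda'$ in $\Lambda'$. For $w\in X$ we have $\Lambda+\oo w=\Lambda'$, so
\[
U\Phi(w)=q^{-1}\int_\oo\lambda(bw)\phi\,db=q^{-1}\phi',
\]
where $\phi'$ is the projection of $\phi$ to $\omega^{\Lambda'}$. Thus
$U\Phi=q^{-1}\mathbf 1_X\otimes\phi'$. Since $U$ commutes with
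$\mathsf d(\oo^\times)$, the claim follows on taking $\chi$-components.

\emph{Step 3: $e_jP_{j+1}\subset P_j$.} On $\cS_{j+1}$ the projector $e_j$ is the
average over $\mathsf y(\pp^j)$. As $\mathsf w_j=\mathsf d(\varpi)\mathsf w_{j+1}$
in $H$, this average is $\mathsf w_jU\mathsf w_{j+1}$. Now apply \eqref{eq:AL}, and
Step 2 for $\ov\chi$.

\emph{Step 4: each $\Phi\in\cS_j$ lies in $P_l$ for all large $l$.} Since
$\chi\ne1$ we have $\Phi(0)=0$, so $\Phi$ has compact support in
$W\smallsetminus\{0\}$. For $w$ in the support put $i(w)=\min(\ord w_1,\ord w_2)$
and
\[
\Lambda_w=\oo w+\pp^{s-i(w)}\Lambda_0 .
\]
Take $s$ so large that, for all these $w$, we have $s\ge2|i(w)|$ and the lattice
$\pp^{s-i(w)}\Lambda_0$ fixes $\Phi$ under translation and fixes the finitely many
values of $\Phi$ under $\lambda$. Then $\Lambda_w$ has level $n+s$ and
$w\notin\pp\Lambda_w$. Invariance under $\mathsf x(\oo)$ says that $\lambda(\oo w)$
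fixes $\Phi(w)$, so $\Phi(w)\in\omega^{\Lambda_w}$. The sets
\[
\oo^\times w+\pp^r\Lambda_w=\oo^\times w+\pp^{r+s-i(w)}\Lambda_0
\]
partition the support. On each of them $\Phi$ has the form $\eta\otimes\Phi(w)$
with $\eta\in E_{\Lambda_w}$. Hence $\Phi\in P_{n+s}$.

Finally, $\Phi=e_je_{j+1}\cdots e_{l-1}\Phi$ lies in $P_j$ by Step 3.
\end{proof}

The group $G$ is transitive on pairs $(\Lambda,w)$ with $\Lambda$ of level $n$ and
$w\in\Lambda\smallsetminus\pp\Lambda$. So Proposition~\ref{prop:lattice} and
Lemma~\ref{lem:orth} give an orthogonal decomposition
\begin{equation}\label{eq:ind}
\cS_n=\bigoplus_{g\in\tG/\ov J}g(\eta_0\otimes\Omega)\cong\ind_{\ov J}^{\tG}\tau .
\end{equation}
We identify $\tH$ with $\End_{\tG}(\cS_n)$, and $\sigma[\tau]$ with
$\Hom_{\tG}(\cS_n,\sigma)$. The action of $\cH$ on $\cS_n$ is now a homomorphism
\[
\iota:\cH\longrightarrow\tH .
\]
It respects adjoints, because \eqref{eq:ind} is an isometry and $H$ acts unitarily.

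\subsection{Matrix coefficients}

To invert $\iota$, we attach to $T\in\tH$ the function
\[
c_T(h)=\frac1{\dim\Omega}\sum_\beta\langle T\Phi_\beta,h\Phi_\beta\rangle,
\qquad h\in H .
\]
It transforms under $\sK_n\times\sK_n$ like an element of $\cH$. The canonical
traces of the two algebras are $\alpha\mapsto\alpha(1)$ and $T\mapsto c_T(1)$.

\begin{lem}\label{lem:trace}
We have $c_{\iota(\alpha)}=\alpha$ for all $\alpha\in\cH$.
\end{lem}
\begin{proof}
Put $Z(h)=\sum_\beta\langle h\Phi_\beta,\Phi_\beta\rangle$. Then
$c_{\iota(\alpha)}(h)=(\dim\Omega)^{-1}\int_H\alpha(hh')Z(h')\,dh'$, and
$Z=(\dim\Omega)\chi^\natural$ on $\sK_n$. So we must show that $Z$ vanishes outside
$\sK_n$.

Let $L\subset V$ be the lattice defined by $A\in\pp^n$, $B\in\oo$, $C\in\pp^{-r}$.
The Fourier transform of $\chi$ is a multiple of $\ov\chi(\varpi^r\,\cdot)$. So, up
to a constant independent of $\beta$, the function on $V$ corresponding to
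$\Phi_\beta$ equals $\ov\chi(\varpi^rC)$ on $\{v\in L: B\equiv\beta\bmod2\mu\}$ and
is zero elsewhere. Hence $Z(h)$ is a multiple of
\begin{equation}\label{eq:Z}
\int_{L_h}\ov\chi\big(\varpi^rC(vh)\big)\,\chi\big(\varpi^rC(v)\big)\,dv,
\end{equation}
where $L_h$ is the lattice of all $v\in L$ with $vh\in L$ and
$B(vh)\equiv B(v)\bmod 2\mu$.

Suppose $Z(h)\ne0$. Choose $v=[A,B,C]\in L_h$ such that $C(v)$ and $C(vh)$ lie in
$\varpi^{-r}\oo^\times$. The element $\mathsf y(c)$ changes the last two
coefficients of a form by $(B,C)\mapsto(B+2cC,C)$, and $\mathsf d(a)$ changes them
by $(B,C)\mapsto(B,C/a)$. After multiplying $h$ on the right by an element of
$\sK_n$, we may therefore assume that $v$ and $vh$ have the same last two
coefficients. They have the same discriminant, so $vh=v$. As $V$ is the adjoint
representation, $h$ commutes with $\sm0{-C}AB$, and so
\[
h=\sm abcd=\sm a{-Cz}{Az}{a+Bz}.
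\]
Scale the matrix so that $a\oo+z\oo=\oo$. Then $b\in\pp^{-r}$ and $c\in\pp^n$.

The form $v'=[-c,a,0]$ satisfies $v'h=[0,a,b]$, so $v'\in L_h$. If $b\notin\oo$,
integrating first along $\oo v'$ shows by \eqref{eq:prim} that \eqref{eq:Z} is
zero. Hence $b\in\oo$. Then $z\in\pp^r$ and $a,d$ are units, so $h\in\sK_n$.
\end{proof}

For $\Phi\in\cS$ define $\partial\Phi:H\to S(F)$ by $\partial\Phi(h)=(h\Phi)(0)$.

\begin{lem}\label{lem:decay}
For $\Phi,\Phi'\in\cS$, the function $h\mapsto\langle h\Phi,\Phi'\rangle$ lies in
$L^2(H)$. It has compact support if $\partial\Phi=0$.
\end{lem}
\begin{proof}
By \eqref{eq:mixed}, for all large $i$ and all $\kappa_1,\kappa_2\in\sK_0$,
\[
\langle\kappa_1\mathsf d(\varpi^i)\kappa_2\Phi,\Phi'\rangle
=q^{-i}\Big\langle\partial\Phi(\kappa_2),\int_W(\kappa_1^{-1}\Phi')(w)\,dw\Big\rangle .
\]
The sets $\sK_0\mathsf d(\varpi^i)\sK_0$, $i\ge0$, cover $H$ and have volume
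$O(q^i)$.
\end{proof}

The next identity is known in greater generality \cite{G-I,M-S}. We include a proof
for our case.

\begin{lem}\label{lem:parseval}
There is a constant $c_0>0$ such that for all $\varphi_1,\dots,\varphi_4\in\cS$,
\[
\int_H\langle h\varphi_1,\varphi_2\rangle\ov{\langle h\varphi_3,\varphi_4\rangle}\,dh
=c_0\int_G\langle g\varphi_1,\varphi_3\rangle\ov{\langle g\varphi_2,\varphi_4\rangle}\,dg .
\]
\end{lem}
\begin{proof}
Put $(v,v')=Q(v+v')-Q(v)-Q(v')$ and consider the map
$s=(Q(v),(v,v'),Q(v'))$ from $V^2$ to $F^3$. On the pairs spanning a nondegenerate
plane it is submersive, and by Witt's theorem $H$ is simply transitive on its
fibres. There $dv\,dv'=|u|\,dh\,ds$ for a regular function $u$. This function is
invariant under $H$. It is also invariant under $\GL_2$, which scales the volume
forms of both $V^2$ and $F^3$ by $\det^3$. Over $\ov F$ the group $H\times\GL_2$ is
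transitive on these pairs, so $u$ is constant.

Let $f_{ij}(s)\,ds$ be the push-forward of
$\varphi_i(v)\ov{\varphi_j(v')}\,dv\,dv'$. Written as an integral over
$H\times V^2$, the left side of the lemma converges absolutely, by
Lemma~\ref{lem:decay} applied to the $|\varphi_i|$. It is therefore a fixed positive
multiple of $\int f_{13}\ov{f_{24}}\,ds$. In particular each $f_{ij}$ lies in
$L^1\cap L^2$.

An element $g$ over $\sm abcd$ with $c\ne0$ acts on $S(V)$ by the kernel
\[
|c|^{-3/2}\psi\big(c^{-1}(dQ(v)-(v,v')+aQ(v'))\big),
\]
up to a factor of constant absolute value depending only on $g$. Up to this factor,
$\langle g\varphi_i,\varphi_j\rangle=|c|^{-3/2}\widehat f_{ij}(d/c,-1/c,a/c)$.
In the coordinates $(d/c,-1/c,a/c)$ the measure $|c|^{-3}dg$ is a Haar measure of
$F^3$. The lemma is now Parseval's formula.
\end{proof}

\begin{prop}\label{prop:image}
If $T\in\tH$ and $\partial\circ T=0$, then $T\in\iota(\cH)$.
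\end{prop}
\begin{proof}
For any $T\in\tH$, Lemma~\ref{lem:parseval} gives
\[
(\dim\Omega)^2\int_H|c_T|^2\,dh=c_0\sum_{\beta,\beta'}\int_G
\langle g\Phi_\beta,\Phi_{\beta'}\rangle\langle T\Phi_{\beta'},gT\Phi_\beta\rangle\,dg .
\]
By Lemma~\ref{lem:orth} only $g\in\ov J$ contribute, and for these
$\sum_{\beta'}\langle g\Phi_\beta,\Phi_{\beta'}\rangle T\Phi_{\beta'}=gT\Phi_\beta$.
So the right side is $c_0\operatorname{vol}(J)\sum_\beta\|T\Phi_\beta\|^2$. The
$\Phi_\beta$ generate $\cS_n$, hence $T\mapsto c_T$ is injective.

If $\partial\circ T=0$, then $c_T$ has compact support by Lemma~\ref{lem:decay}, so
$c_T\in\cH$. By Lemma~\ref{lem:trace} the operators $T$ and $\iota(c_T)$ give the
same function on $H$. Hence they are equal.
\end{proof}

\subsection{The even and odd Weil representations}

Let $\mathcal I$ be the representation of $H$ on the smooth functions satisfying
$f(\mathsf x(b)\mathsf d(a)h)=|a|f(h)$. Its unique irreducible subrepresentation is
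$\St$, and the quotient is trivial. Since $\chi\ne1$, we have
$\mathcal I_n=\St_n$. By \eqref{eq:mixed}, the even and odd parts of $\partial$ are
nonzero $\tG\times H$-maps $\cS\to\omega^\pm\otimes\mathcal I$. Their images contain
$\omega^\pm\otimes\St$, so they restrict to surjections
\[
\partial^\pm:\cS_n\longrightarrow\omega^\pm\otimes\St_n .
\]

\begin{lem}\label{lem:weil}
Every $\tG$-map $\cS_n\to\omega^\pm$ factors through $\partial^\pm$.
\end{lem}
\begin{proof}
For each sign, the maps that factor form a space of dimension $\nu$. So it suffices
to show that $\dim\omega[\tau]\le2\nu$.

The space $S(F)$ is the direct sum of the $\lambda(w)\Omega$ for
$w\in W/(2\mu)^{-1}\Lambda_0$, and the $\lambda(w)$ with
$w\in(2\mu)^{-1}\Lambda_0/\Lambda_0$ form a basis of $\End(\Omega)$. Hence the
operators $\lambda(w)|_\Omega$, for $w$ in a set of representatives of
$W/\Lambda_0$, form a basis of $\Hom_\C(\Omega,S(F))$. Conjugation by $J$ permutes
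the lines that they span. If $g\in J$ and $wg\equiv w\bmod\Lambda_0$, then
$\lambda(wg)|_\Omega=\psi(-\mu[w,wg])\lambda(w)|_\Omega$. So each $J$-orbit in
$W/\Lambda_0$ contributes at most $1$ to $\dim\omega[\tau]$, and it contributes only
if
\begin{equation}\label{eq:stab}
\chi(d)=\psi(\mu[w,wg])\quad
\text{for all $g=\sm **{*}d\in J$ with $wg\equiv w\bmod\Lambda_0$.}
\end{equation}

Every orbit contains a vector $\varpi^{-i}(1,0)$, $\varpi^{-i}(0,1)$ or
$\varpi^{-i}(c,1)$ with $0<\ord c<r$. A vector of the third kind is fixed by
\[
\sm{1+bc}b{-bc^2}{1-bc}\in J,\qquad b\in c^{-1}\pp^{r-1},
\]
so \eqref{eq:stab} fails for it. For the first two kinds, take $g=\delta(a)$ with
$a\in\oo^\times\cap(1+\pp^i)$. Then \eqref{eq:stab} forces $i\ge r$. Next take
$g=x(b)$, respectively $g=y(b)$, with $b\in\pp^i$. Then
$[w,wg]=\pm\varpi^{-2i}b$, and \eqref{eq:stab} forces $i\le n-r$. This leaves at
most $2\nu$ orbits.
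\end{proof}

\subsection{Local Shimura correspondence}

Let $\mathcal M\subset\tH$ be the two-sided ideal of endomorphisms whose image is a
multiple of $\omega^-$.

\begin{thm}\label{thm:local}
Let $F$ be any $p$-adic field, let $\chi$ have conductor $\pp^r$ with $r\ge1$, and
let $n\ge r$. The homomorphism $\iota:\cH\to\tH$ is injective and preserves adjoints
and traces. Moreover
\[
\tH=\iota(\cH)\oplus\mathcal M,\qquad \mathcal M\cong\Mat_\nu(\C),\qquad
\nu=\max(0,n-2r+1).
\]
Consequently $\tH/\mathcal M\cong\cH$ and $\tH\cong\cH\times\Mat_\nu(\C)$. The map
$\iota$ is an isomorphism if and only if $n<2r$.
\end{thm}
\begin{proof}
Injectivity and the statement on traces follow from Lemma~\ref{lem:trace}. By
Lemma~\ref{lem:weil} there are homomorphisms $T\mapsto T^\pm$ from $\tH$ to
$\End(\St_n)$ with $\partial^\pm T=(1\otimes T^\pm)\partial^\pm$. Both
$\iota(\alpha)^+$ and $\iota(\alpha)^-$ equal the action of $\alpha$ on $\St_n$.
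Since $\St_n$ is zero or a simple $\cH$-module, every endomorphism of $\St_n$ arises
in this way.

The representation $\omega^-$ is supercuspidal and $\tG$ has finite centre. So
$\cS_n$ is the direct sum of $\omega^-\otimes\St_n$ and a representation with no
subquotient $\omega^-$. Hence $\mathcal M$ is a direct factor of the algebra $\tH$.
On it $T\mapsto T^-$ is an isomorphism onto $\End(\St_n)$, while $T^+=0$.

Given $T\in\tH$, choose $\alpha\in\cH$ with $\iota(\alpha)^+=T^+$. Then choose
$T_1\in\mathcal M$ with $T_1^-=(T-\iota(\alpha))^-$. We get
$\partial\circ(T-\iota(\alpha)-T_1)=0$, so $T\in\iota(\cH)+\mathcal M$ by
Proposition~\ref{prop:image}. If $T\in\iota(\cH)\cap\mathcal M$, then $T^-=T^+=0$
and so $T=0$.
\end{proof}

\begin{cor}\label{cor:modules}
Let $\pi$ be an infinite-dimensional irreducible representation of $H$. Then
$\sigma^+(\pi)[\tau]\cong(\pi_n)^*$ as right $\cH$-modules. If $\pi$ is in the
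discrete series, then $\sigma^-(\pi)[\tau]=0$.
\end{cor}
\begin{proof}
For irreducible $\sigma$, \eqref{eq:ind} gives $\sigma[\tau]=(\Theta(\sigma)_n)^*$.
This proves the second statement. Since $\ind\tau$ is projective, $\sigma[\tau]$ is
zero or simple over $\tH$. The same holds over $\cH$. Indeed $\mathcal M$ acts by
zero if $\sigma\not\cong\omega^-$, and $\omega^-[\tau]=(\St_n)^*$.

Let $\sigma=\sigma^+(\pi)$. Then $(\pi_n)^*$ embeds in $\sigma[\tau]$, and we are
done if $\pi_n\ne0$. Suppose $\pi_n=0$. As $\Theta(\sigma)$ is indecomposable, all
its constituents have the cuspidal support of $\pi$. So they equal $\pi$, except
that $\xi\circ\det$ could occur when $\pi=\St\otimes\xi$. But
$(\xi\circ\det)_n\ne0$ would force $\xi|_{\oo^\times}=\chi$, and then $\pi_n\ne0$ by
(A). Hence $\Theta(\sigma)_n=0$.
\end{proof}

\subsection{The algebras $H(\ov{K_0(2^{r+1})},\gamma_\mu\chi)$}

Let $F=\Q_2$ and $n=r$, so that $r\ge2$ and $\mu$ is a unit. The group
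$\ov{K_0(4)}$ acts on $\phi_0=\mathbf 1_{\Z_2}$ by a genuine character
$\gamma_\mu$. We write $H(S,\gamma)$ for the convolution algebra of a character
$\gamma$ of a compact open subgroup $S$, as in \cite{B-P8}.

\begin{prop}\label{prop:two}
For every $r\ge2$ and every primitive $\chi$ modulo $2^r$,
\[
\ind_{\ov J}^{\tG}\tau\cong\ind_{\ov{K_0(2^{r+1})}}^{\tG}\gamma_\mu\chi(d),
\qquad\text{and}\qquad H(\ov{K_0(2^{r+1})},\gamma_\mu\chi)\cong\cH .
\]
\end{prop}
\begin{proof}
Let $K(i,j)\subset K$ be the subgroup defined by $2^i\mid b$ and $2^j\mid c$. Put
$\eta_1(w)=\eta_0(2w_1,w_2)$, an element of $E_{\Lambda_0}$. Conjugating
Lemma~\ref{lem:orth} by $\sm2001$, we see that $K(1,r-1)$ acts on $\eta_1$ by
$\chi(d)$, and that $\langle g\eta_1,\eta_1\rangle=0$ for all other $g\in G$. Since
$[K:K(1,r-1)]=[K:J]=\dim E_{\Lambda_0}$, the $K$-translates of $\eta_1$ span
$E_{\Lambda_0}$. So $\cS_r$ is induced from the representation
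$\eta_1\otimes\Omega$ of $\ov{K(1,r-1)}$.

Let $\phi=\omega(\delta(2))\phi_0$. It is an eigenvector of $\ov{K(2,0)}$, and
$\phi$ and $\omega(x(2))\phi$ form an orthogonal basis of $\Omega$. Hence $\cS_r$ is
induced from the character of $\ov{K(2,r-1)}$ on $\eta_1\otimes\phi$. Conjugation by
$\delta(2)$ turns this into the character $\gamma_\mu\chi(d)$ of
$\ov{K_0(2^{r+1})}$.

The convolution algebra is therefore opposite to $\tH$, and $\tH\cong\cH$ by
Theorem~\ref{thm:local}. Finally $h\mapsto\mathsf w_nh^{-1}\mathsf w_n$ induces an
anti-automorphism of $\cH$.
\end{proof}

\begin{remark}\label{rem:sharp}
For $r=2$ and $\mu=\pm1$, the character $\gamma_\mu\chi=\gamma_{-\mu}$ is the one
called $\chi_1$ in \cite{B-P8}, and we recover the isomorphism proved there. For
$r=3$ we get an isomorphism between an algebra of level $16$ and
$C_c^\infty(H/\!/\sK_3)$.

Characters of the groups $\ov{K_0(2^j)}$ cannot match $C_c^\infty(H/\!/\sK_n)$ with
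$n\ge4$ in a way compatible with (B). For such $n$ there are irreducible
$\pi(\xi,\xi^{-1})$ having $\sK_n$-fixed vectors, with either value of $\xi(-1)$.
The corresponding $\widetilde I(\xi)$ have different central characters, while
$\ov{K_0(2^j)}$ contains the centre. For odd $p$ the same obstruction appears at
$n=2$.
\end{remark}

\section{Translation of adelic to classical}

Let $k,N\ge1$. Let $\chi$ be a Dirichlet character modulo $N$, of either parity and
of conductor $N_\chi$. We assume that
\begin{equation}\label{eq:adm}
p^2\mid N\ \Longrightarrow\ p\mid N_\chi .
\end{equation}
This puts no restriction on $N$ or on $\chi^2$. Indeed, at a prime where it fails
we may multiply $\chi$ by $\kro\cdot p$ or $\kro{-4}\cdot$. In particular, for every
$N$ there is a real $\chi$ satisfying \eqref{eq:adm}. Let $R$ be the least common
multiple of $N_\chi$ and the primes dividing $N$, and put $m=N/R$.

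Write $\mathbf e(z)=e^{2\pi iz}$. The series
$\sum_{x\equiv\beta\,(2m)}\mathbf e(x^2z/4m)$, for $\beta\in\Z/2m\Z$, are the
components of a form of weight $1/2$ for a representation $\rho_m$ of the double
cover of $\SL_2(\Z)$. Put $\rho_{-m}=\ov{\rho_m}$. For $\mu=\pm m$, let
$S_{k+1/2}(R,\chi\rho_\mu)$ be the space of holomorphic cusp forms $f=(f_\beta)$
with
\[
f|_{k+1/2}\,g=\chi(d)\rho_\mu(g)f\qquad
\text{for all $g$ lying over }\sm abcd\in\Gamma_0(R).
\]
If $k=1$ we require, as usual, that the $f_\beta$ be orthogonal to all unary theta
series. Define
\[
\bS_{k+1/2}(N,\chi)=S_{k+1/2}(R,\chi\rho_m)\oplus S_{k+1/2}(R,\chi\rho_{-m}).
\]
We make this an orthogonal sum, with the Petersson product
$\sum_\beta\langle f_\beta,f'_\beta\rangle$ on each summand. The two summands are
the theta coefficients of skew-holomorphic and of holomorphic Jacobi forms of weight
$k+1$, index $m$ and level $R$.

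The Fourier expansion of $f\in S_{k+1/2}(R,\chi\rho_\mu)$ has the form
\[
f_\beta(z)=\sum_{D\equiv\beta^2\,(4m),\ D/\mu>0}c(D,\beta)\,\mathbf e(Dz/4\mu).
\]
For primes $\ell\nmid2N$ and $p\mid N_\chi$, the Hecke operators replace
$c(D,\beta)$ by
\begin{align*}
T_{\ell^2}:&\quad c(\ell^2D,\ell\beta)+\chi(\ell)\kro D\ell\ell^{k-1}c(D,\beta)
+\chi(\ell)^2\ell^{2k-1}c(D/\ell^2,\ell^{-1}\beta),\\
U_{p^2}:&\quad c(p^2D,p\beta).
\end{align*}

Let $\prod_v\chi_v$ be the idele class character with $\chi_\ell(\ell)=\chi(\ell)$
for $\ell\nmid N$. Put $n_p=\ord_pN$, $r_p=\ord_pR$ and $J_p=K_0(p^{r_p})$. If
$p\mid N_\chi$, then $\chi_p$ has conductor $p^{r_p}$ and $\ord_p\mu=n_p-r_p$. So
Section~\ref{sec:local} applies, and gives $\tau_p$, $\cH_p$ and $\iota_p$. If
$p\nmid N_\chi$, then $n_p=r_p\le1$ and $\mu$ is a unit at $p$. In this case let
$\tau_p$ be the restriction of $\Omega$ to $\ov{J_p}$.

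By strong approximation, the map $\phi_\beta\mapsto f_\beta$ identifies
$S_{k+1/2}(R,\chi\rho_\mu)$ with the space of $\prod_p\ov{J_p}$-maps from
$\bigotimes_p\tau_p$ to the holomorphic forms of weight $k+1/2$ in the space of (D).
Thus $\cH_p$ acts on the right on $\bS_{k+1/2}(N,\chi)$ through $\iota_p$, and the
action respects adjoints. The operator $T_{\ell^2}$ is the spherical operator of
$\delta(\ell)$. On $\widetilde I(\xi)$ it has the eigenvalue
$\chi(\ell)\ell^{k-1/2}(\xi(\ell)+\xi(\ell)^{-1})$; see \cite{W81}.

We regard $\mathcal F\in S_{2k}(\Gamma_0(N),\chi^2)$ as a form on $\PGL_2(\A)$ by
twisting its adelization by $\chi^{-1}\circ\det$. Then $\sK_{n_p}$ acts on it by the
inverse of $\chi_p^\natural$. So $\cH_p$ acts on the right by
$\mathcal F\cdot\alpha=\int\alpha(h)\,h^{-1}\mathcal F\,dh$.

\begin{prop}\label{prop:U}
Let $p\mid N_\chi$ and $\mathcal U=e_{n_p}\mathsf d(p)^{-1}e_{n_p}\in\cH_p$. Then
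$p^k\chi_p(p)\,\mathcal U$ acts as $U_p$ on $S_{2k}(\Gamma_0(N),\chi^2)$ and as
$U_{p^2}$ on $\bS_{k+1/2}(N,\chi)$.
\end{prop}
\begin{proof}
The first statement is the usual adelic expression for $U_p$. For the second, put
$g_b=x(b)\delta(p)$. By \eqref{eq:prim},
\[
\eta_0(p^{-1}w)=p^{-2}\sum_{b\bmod p^2}g_b\eta_0(w).
\]
Hence
$\mathsf d(p)^{-1}\Phi_\beta=p^{-1}\sum_bg_b\big(\eta_0\otimes\omega(g_b)^{-1}\phi_\beta\big)$.
Now $e_{n_p}$ is the orthogonal projection onto \eqref{eq:ind}. By
Lemma~\ref{lem:orth} it acts on each term by projecting
$\omega(g_b)^{-1}\phi_\beta$ to $\Omega$. This gives
\[
\iota_p(\mathcal U)\Phi_\beta=\gamma_p(p)^{-1}p^{-3/2}
\sum_{b\bmod p^2}\psi_p(-b\beta^2/4\mu)\,g_b\Phi_{p\beta}.
\]
At a prime $\ell\ne p$ we have
\[
\tau_\ell(g_b)^{-1}\phi_\beta
=\chi_\ell(p)\gamma_\ell(p)^{-1}\psi_\ell(-b\beta^2/4\mu)\phi_{p\beta}.
\]
Move the rational element $g_b$ to the real place and use the product formulas for
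$\psi$, $\chi$ and the Weil index. We find
\[
(f\cdot\mathcal U)_\beta(z)=\chi_p(p)^{-1}p^{-k-2}\sum_{b\bmod p^2}
\mathbf e(b\beta^2/4\mu)\,f_{p\beta}\Big(\frac{z-b}{p^2}\Big).
\]
The sum equals $p^2(U_{p^2}f)_\beta(z)$.
\end{proof}

\begin{thm}\label{thm:full}
For all $k,N\ge1$ and all $\chi$ satisfying \eqref{eq:adm}, there is an isomorphism
\[
\Psi:\bS_{k+1/2}(N,\chi)\longrightarrow S_{2k}(\Gamma_0(N),\chi^2)
\]
such that $\Psi T_{\ell^2}=T_\ell\Psi$ for all primes $\ell\nmid2N$, and such that
$\Psi$ commutes with $\cH_p$ for all $p\mid N_\chi$. In particular
$\Psi U_{p^2}=U_p\Psi$ for these $p$.
\end{thm}
\begin{proof}
Let $\pi$ run over the cuspidal representations of $\PGL_2(\A)$ whose real component
is the discrete series of weight $2k$. For $p\nmid N_\chi$, let $(\pi_p)_{n_p}$ denote
the space of $\sK_{n_p}$-fixed vectors. Since each $\pi_p$ is self-dual,
\begin{equation}\label{eq:int}
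S_{2k}(\Gamma_0(N),\chi^2)\cong\bigoplus_\pi\bigotimes_p\big((\pi_p)_{n_p}\big)^*.
\end{equation}
For each $\mu=\pm m$, (D) gives
\begin{equation}\label{eq:half}
S_{k+1/2}(R,\chi\rho_\mu)\cong\bigoplus_\pi\bigoplus_{(\epsilon_p)}
\bigotimes_p\sigma^{\epsilon_p}(\pi_p)[\tau_p],
\end{equation}
where the signs are subject to $\sgn(\mu)\prod_p\epsilon_p=\epsilon(1/2,\pi)$.

Put $\epsilon_p(\pi)=-1$ if $p\nmid N_\chi$ and $\pi_p=\St$, and
$\epsilon_p(\pi)=1$ otherwise. The local factor in \eqref{eq:half} is zero unless
$\epsilon_p=\epsilon_p(\pi)$, and for this sign it is isomorphic to the local factor
in \eqref{eq:int}. For $p\mid N_\chi$ this is Corollary~\ref{cor:modules}, and the
isomorphism is $\cH_p$-linear. For $p\nmid N_\chi$ it follows from (A), (B) and (C).

The signs $\epsilon_p(\pi)$ do not depend on $\mu$. So for each $\pi$ exactly one of
$\mu=m$ and $\mu=-m$ satisfies the sign condition. Define $\Psi$ as the sum over
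$\pi$ of the tensor products of the local isomorphisms. On the terms belonging to
$\pi$, the operators $T_{\ell^2}$ and $T_\ell$ act by the same scalar. The last
assertion is Proposition~\ref{prop:U}.
\end{proof}

\subsection{Comparison with Shimura's spaces}

\begin{cor}\label{cor:scalar}
Suppose that $4\mid N$ and $m=1$. Let $\chi'$ be the even character among $\chi$ and
$\chi\kro{-4}\cdot$. Then there are Hecke isomorphisms
\[
S_{k+1/2}(\Gamma_0(2N),\chi')\cong\bS_{k+1/2}(N,\chi)\cong S_{2k}(\Gamma_0(N),\chi^2).
\]
\end{cor}
\begin{proof}
Here $\mu=\pm1$, and $\tau_p$ is a character for odd $p$. By
Proposition~\ref{prop:two} we may replace $\tau_2$ by the character
$\gamma_\mu\chi_2$ of $\ov{K_0(2^{r_2+1})}$. So the summand indexed by $\mu$ becomes
the space of scalar forms on $\Gamma_0(2N)$ with multiplier $\chi(d)v_\theta^\mu$,
where $v_\theta$ is the theta multiplier. Since $v_\theta^2=\kro{-4}d$, these are
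Shimura's spaces with characters $\chi$ and $\chi\kro{-4}\cdot$, in some order. The
one with odd character is zero.

For $k=1$ no theta series have been discarded. Such a series generates
representations with an odd Weil component at some finite prime. But by (B), (C),
Corollary~\ref{cor:modules} and the equality $\nu=0$, no odd Weil representation
contains any $\tau_p$.
\end{proof}

For $N=4M$ and $\chi=\kro{-4}\cdot$ this is Ueda's isomorphism \cite{Ueda}. The
corollary applies to any power of $2$ when the $2$-part of $\chi$ is primitive.

\section{Minus space of $\bS_{k+1/2}(N,\chi)$}

Let $\mathcal P$ be the set of primes $p\mid N$ such that $\chi^2$ is defined modulo
$N/p$. These are the primes at which oldforms can arise. If $\chi$ is real, then
$\mathcal P$ contains all primes dividing $N$. We define operators $\widetilde Q_p$
and $\widetilde Q'_p$ for each $p\in\mathcal P$.

If $p\nmid N_\chi$, they are the actions of the elements $\mathcal Q$ and
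$\mathcal W\mathcal Q\mathcal W$ of (C), as in \cite{B-P4}.

If $p\mid N_\chi$, we transport the integral weight operators of \cite{B-P}. Put
$n=n_p$. The character $\chi_p^\natural$ extends to $\sK_{n-1}$ by
$\kappa\mapsto\chi_p(\det\kappa)\chi_p^{-2}(d)$, where the second factor is omitted
if $n=1$. Let $e$ be the idempotent of this extension, and put
$e'=\mathsf d(p)^{-1}e\,\mathsf d(p)$. Both lie in $\cH_p$. We let $\widetilde Q_p$
and $\widetilde Q'_p$ be the actions of
\[
[\sK_{n-1}:\sK_n]\,e-1\qquad\text{and}\qquad[\sK_{n-1}:\sK_n]\,e'-1 .
\]
Above the Iwahori level these operators have a simple classical form.

\begin{prop}\label{prop:explicit}
Let $p\in\mathcal P$ with $p^2\mid N$, and let $U_{p^2}^*$ be the Petersson adjoint
of $U_{p^2}$. Then $p\mid2m$, and
\[
\widetilde Q_p=p^{1-2k}U_{p^2}U_{p^2}^*-1,\qquad
\widetilde Q'_p=p^{1-2k}U_{p^2}^*U_{p^2}-1 .
\]
Moreover $(\widetilde Q'_pf)_\beta$ equals $(p-1)f_\beta$ if $p\mid\beta$, and
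$-f_\beta$ otherwise.
\end{prop}
\begin{proof}
By \eqref{eq:adm} we have $p\mid N_\chi$. If $p\nmid2m$, then $p$ is odd and $\chi_p$
has conductor $p^n$ with $n\ge2$. Then $\chi_p^2$ has the same conductor, contrary to
$p\in\mathcal P$.

Since $n\ge2$, the group $\sK_{n-1}=\mathsf y(\pp^{n-1})\sK_n$ contains $\sK_n$ with
index $p$. So on $\Pi_n$, for any smooth $\Pi$, the element $e$ is the average over
$\mathsf y(\pp^{n-1})$. Likewise $e'$ is the average over $\mathsf x(\pp^{-1})$. On
$\mathsf d(p)^{-1}\Pi_n$, the element $e_n$ is the average over $\mathsf y(\pp^n)$.
Hence $\mathcal U=\mathsf d(p)^{-1}e$, so that $\mathcal U^*\mathcal U=e$ and
$\mathcal U\mathcal U^*=e'$. The two formulas follow from Proposition~\ref{prop:U},
since $\cH_p$ acts on the right.

Let $b\in\pp^{-1}$ and let $w$ lie in the support of $\eta_0$. Then $bw_1$,
$\mu b^2w_1w_2$ and $2\mu b$ are integral. So
$\lambda(bw)\phi_\beta=\psi(\beta bw_2)\phi_\beta$. Averaging over $b$ gives
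$\iota_p(e')\Phi_\beta=\Phi_\beta$ if $p\mid\beta$, and $0$ otherwise.
\end{proof}

Define the \emph{minus space} by
\[
\bS^-_{k+1/2}(N,\chi)=\{f\in\bS_{k+1/2}(N,\chi):\
\widetilde Q_pf=-f=\widetilde Q'_pf\ \text{ for all }p\in\mathcal P\}.
\]

\begin{thm}\label{thm:minus}
For all $k,N\ge1$ and all $\chi$ satisfying \eqref{eq:adm}, the map $\Psi$ restricts
to a Hecke isomorphism
\[
\bS^-_{k+1/2}(N,\chi)\cong S^{\rm new}_{2k}(\Gamma_0(N),\chi^2).
\]
The minus space has a basis of common eigenforms of the $T_{\ell^2}$, $\ell\nmid2N$,
and the $U_{p^2}$, $p\mid N_\chi$. If a form in the full space
$\bS_{k+1/2}(N,\chi)$ has the same eigenvalues as one of these basis elements for
almost all $T_{\ell^2}$, then it is a multiple of that element.
\end{thm}
\begin{proof}
We show, for each $p\in\mathcal P$, that $\Psi$ maps the common $-1$ eigenspace of
$\widetilde Q_p$ and $\widetilde Q'_p$ onto the space of forms that are new at $p$.

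Let $p\mid N_\chi$. On $S_{2k}(\Gamma_0(N),\chi^2)$ the element $e$ acts as the
orthogonal projection onto $S_{2k}(\Gamma_0(N/p),\chi^2)$. The element $e'$ acts as
the orthogonal projection onto the image of this subspace under
$\mathcal F(z)\mapsto\mathcal F(pz)$. Their common kernel is the space of $p$-new
forms, and $\Psi$ commutes with both.

Let $p\nmid N_\chi$, and consider the local factor at $p$ of a nonzero term of
\eqref{eq:half}. It is a simple module for the algebra in (C). The common $-1$
eigenspace is stable under $\mathcal Q$ and $\mathcal W$, so it is zero or the whole
factor. If $\pi_p$ is unramified, then $\mathcal Q$ has the eigenvalue $p$, and the
eigenspace is zero. Otherwise $\pi_p$ has conductor $p$, the local component of the
metaplectic representation is special, and $\mathcal Q=-1$. So the eigenspace is the
sum of the terms that are new at $p$.

Intersecting over $\mathcal P$ gives the isomorphism. The other assertions follow
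from Theorem~\ref{thm:full} and the corresponding facts for newforms of integral
weight \cite{Cas,Li}.
\end{proof}

Proposition~\ref{prop:explicit} now gives the following description.

\begin{cor}\label{cor:fourier}
Let $p\in\mathcal P$ with $p^2\mid N$. The two conditions at $p$ in the definition
of the minus space are equivalent to
\[
U_{p^2}^*f=0\qquad\text{and}\qquad c(D,\beta)=0\ \text{ whenever }p\mid\beta .
\]
In particular, a form in the minus space has $c(D,\beta)=0$ whenever $p\mid D$.
\end{cor}

\begin{remark}
Take $N=4M$ with $M$ odd and square-free, and $\chi=\kro{-4}\cdot$.
Corollary~\ref{cor:scalar} identifies $\bS_{k+1/2}(N,\chi)$ with
$S_{k+1/2}(\Gamma_0(8M))$. Our minus space becomes that of \cite{B-P8}, since each is
spanned by the forms having the eigenvalues of a newform of level $4M$. Thus
Theorem~\ref{thm:minus} contains the isomorphism and the multiplicity one theorem of
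\cite{B-P8}. Corollary~\ref{cor:fourier} is the analogue at level $N$ of the
condition on Fourier coefficients found there.
\end{remark}

\begin{ex}
Let $k=2$, $N=9$ and $\chi=\kro\cdot3$, so that $R=m=3$. Write $q=\mathbf e(z)$. The
space $S_4(\Gamma_0(9))$ is spanned by the newform
\[
\eta(3z)^8=q-8q^4+20q^7-70q^{13}+\cdots .
\]
By Theorems~\ref{thm:full} and \ref{thm:minus}, the space $\bS_{5/2}(9,\chi)$ is
one-dimensional and equals its minus space. It contains the form with $\mu=3$ and
\[
f_\beta=\Big(\sum_{a,b\in\Z}q^{a^2+ab+b^2}\Big)
\Big(\sum_{x\equiv\beta\,(6)}x\,q^{x^2/12}\Big).
\]
Here $f_{-\beta}=-f_\beta$. So $f_0=f_3=0$, as Corollary~\ref{cor:fourier} requires.
We have
\[
f_1=q^{1/12}\big(1+6q-5q^2-24q^3+13q^4+\cdots-83q^{14}+\cdots\big).
\]
The eigenvalue of $T_{\ell^2}$ is $c(\ell^2,\ell)+\chi(\ell)\ell$. For $\ell=5,7,13$
this gives $5-5=0$, $13+7=20$ and $-83+13=-70$, which are the corresponding
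coefficients of $\eta(3z)^8$.
\end{ex}

\end{document}
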